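\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\CK}{\Delta_{\gamma,conf}}
\newcommand{\Lc}{\mathbb{L}}

\begin{document}

\title{A limit equation and large initial data for Einstein-type systems on asymptotically Euclidean manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the conformally formulated Einstein--Maxwell constraints for charged dust on asymptotically Euclidean (AE) manifolds with trapped boundary. Avalos and Lira solved this system under smallness assumptions on the free data. We solve it for free data of any size, in every Yamabe class and with any prescribed asymptotic values of the conformal factor, once a large multiple of an explicit decaying profile is added to the mean curvature. In vacuum and electrovacuum, every positive multiple of the profile is a solvable mean curvature. These results follow from a limit equation criterion on AE manifolds, which we prove for positive mean curvatures decaying like $|x|^{-a}$ with $1<a<\sqrt{7/3}$. The main tool is a weighted inequality, with an explicit constant, for the Euclidean conformal Killing Laplacian.
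\end{abstract}

\section{Introduction}

This article concerns the Einstein constraint equations for an isolated system containing an electromagnetic field and the charged matter which produces it. An initial data set $(M^n,g,K)$, $n\geq3$, with energy density $\epsilon$ and momentum density $J$ has to satisfy
\[
R_g-|K|_g^2+(\mathrm{tr}_gK)^2=2\epsilon,\qquad \mathrm{div}_gK-d(\mathrm{tr}_gK)=J .
\]
Set $N\doteq\frac{2n}{n-2}$ and $\kappa\doteq\frac{n-1}{n}$. In the conformal method one prescribes a metric $\gamma$, a mean curvature $\tau$ and a transverse traceless (TT) tensor $U$, and looks for
\[
g=\phi^{N-2}\gamma,\qquad K=\phi^{-2}(\Lc X+U)+\frac{\tau}{n}g,\qquad \Lc X\doteq\mathcal L_X\gamma-\frac2n(\mathrm{div}_\gamma X)\gamma .
\]

On closed manifolds there are two main routes beyond the near constant mean curvature (near CMC) regime. Holst, Nagy and Tsogtgerel \cite{HNT} and Maxwell \cite{M09} allow an arbitrary $\tau$, provided that $\gamma$ is Yamabe positive and $U$ is small (see also \cite{GN,CG}). Dahl, Gicquaud and Humbert \cite{DGH} allow a large $U$, provided that $\tau>0$ and that a certain \emph{limit equation} has only the trivial solution. Their criterion was extended to asymptotically hyperbolic and cylindrical manifolds in \cite{GS,DL}. Without such restrictions existence can fail \cite{N18}.

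On AE manifolds the first route was developed in \cite{DIMM,HM}, but the second has remained open. In work with Gicquaud and Isenberg, Dilts \cite{Dilts} derived the limit equation, but could show that the solution obtained is non-trivial only under a near CMC assumption. Since $\tau$ decays, $d\tau/\tau$ cannot be made arbitrarily small, and so such assumptions may be impossible to meet. Castillon and Nguyen \cite{CN} discuss this difficulty and record the AE criterion as not established. They solve the equations for arbitrary $\tau$ on flat $\mathbb R^n$, with radial data and $U=0$. Dilts and Isenberg \cite{DI} give a necessary condition for solvability, and an existence result for certain Yamabe non-positive data.

Charged matter adds Gauss's law to the constraints. For charged dust, Avalos and Lira \cite{AL} studied the system
\begin{equation}\label{sys}
\begin{aligned}
&-(N+2)\Delta_\gamma\phi+R_\gamma\phi+(\kappa\tau^2-2\epsilon_1)\phi^{N-1}\\
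&\hspace{3cm}=|\Lc X+U|^2\phi^{-N-1}+|E|^2\phi^{-3}+\tfrac12|F|^2\phi^{3-N},\\
&\CK X=\kappa\phi^Nd\tau+\omega_1\phi^{\frac{3N}{2}-1}-E\lrcorner F,\\
&\Delta_\gamma f=\tilde q\phi^N,\qquad E\doteq\nabla f+\vartheta,
\end{aligned}
\end{equation}
for the unknowns $(\phi,f,X)$, where $\CK\doteq\mathrm{div}_\gamma\Lc$. Here $F$ is the closed magnetic 2-form and $\vartheta$ is the divergence-free part of the electric field. The coefficients $\epsilon_1,\omega_1,\tilde q$ describe the energy, momentum and charge of the dust. Let $\nu$ be the outward $\gamma$-unit normal to $\partial M$ and $H\doteq\mathrm{div}_\gamma\nu$. The boundary conditions of \cite{AL} can be written as
\begin{equation}\label{bc}
\begin{aligned}
&\tfrac{N+2}{2}\nu(\phi)+H\phi+(\kappa\tau+2h)\phi^{N/2}=hv^N\phi^{-N/2},\\
&\Lc X(\nu,\cdot)=-\big(hv^N+U(\nu,\nu)\big)\nu^\flat,\qquad \langle E,\nu\rangle=E_\nu,\qquad v\geq\phi .
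\end{aligned}
\end{equation}
We use $h\doteq\frac12|\theta_-|-\kappa\tau\geq0$ as the free datum in place of the null expansion $\theta_-$. As in \cite{AL}, the auxiliary function $v$ is chosen during the construction. For a solution, the null expansions of $\partial M$ are $\theta_-=-2(\kappa\tau+h)$ and $\theta_+=2h(1-v^N\phi^{-N})\leq0$. Thus the boundary is (marginally) trapped when $\kappa\tau+h\geq0$.

The far from CMC theorem \cite[Section 2, Theorem 3]{AL} solves \eqref{sys}--\eqref{bc} when $\gamma$ is Yamabe positive and $U,F,\vartheta,E_\nu,\epsilon_1,\omega_1,\tilde q,h$ are all small. Its conformal factor tends to small constants at infinity. For the other Yamabe classes, \cite[Section 2, Theorem 4]{AL} requires small sources, a small $d\tau$ and $R_\gamma+\kappa\tau^2\geq0$. Later, Avalos, Lira and Marque \cite{ALM} accommodated large data with $\tilde q=0$ on certain manifolds of bounded geometry by adding a large constant to $\tau$. As they point out, this is not suited to isolated systems, for which $\tau\to0$.

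Our aim is to prove a limit equation criterion for \eqref{sys}--\eqref{bc}, and to verify it on every AE manifold for an explicit family of mean curvatures. This gives solutions with no smallness, symmetry or Yamabe assumption. To our knowledge, the results are new even in vacuum and without boundary.

\section{Main Results}

Throughout, $M^n$ is connected, has finitely many Euclidean ends, and has a compact, possibly empty, boundary. Let $e$ be a smooth metric which is Euclidean on the ends. Let $\rho\geq1$ be a smooth function equal to $1$ near $\partial M$ and to $|x|$ near infinity. We use the norms
\[
\|u\|_{L^q_b}\doteq\big\|\rho^b|u|_\gamma\big\|_{L^q(\rho^{-n}dV_\gamma)},\qquad \|u\|_{W^{k,q}_b}\doteq\sum_{i\leq k}\|\nabla_e^iu\|_{L^q_{b+i}},
\]
and write $C^1_b\doteq C^1\cap W^{1,\infty}_b$. Thus $b$ is a rate of decay, and our $W^{k,p}_b$ is the space $W^p_{k,b-n/p}$ of \cite{AL}. We fix $p>n$ and $0<\delta<n-2$, and assume that $\gamma-e\in W^{2,p}_\delta$. By \emph{free data} we mean
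\begin{equation}\label{data}
\begin{gathered}
\bar\tau,U,F,\vartheta\in W^{1,p}_{1+\delta},\qquad \epsilon_1,\omega_1\in L^\infty_{2+2\delta},\qquad \tilde q\in L^p_{2+\delta},\\
E_\nu,h\in W^{1-\frac1p,p}(\partial M),\qquad h\geq0,
\end{gathered}
\end{equation}
where $\bar\tau$ is the freely chosen part of the mean curvature. These spaces include the data of the existence theorems in \cite{AL}. Given a constant $A_i>0$ for each end, let $\omega$ be a smooth function equal to $A_i$ near infinity in that end. A \emph{solution of class $s$ with asymptotic values $A_i$} is a solution of \eqref{sys}--\eqref{bc}, for some $v$, such that $\phi>0$ and $\phi-\omega,f,X\in W^{2,p}_s$.

\begin{defn}\label{profile}
Let $0<s\leq\delta$. A positive function $\tau_0\in C^1\cap W^{1,p}_{1+s}$ is a \textbf{profile} if
\[
\rho\,d\log\tau_0=-a\,d\rho+\xi,
\]
where $a$ is a continuous function with $0\leq a\leq\bar a$ for a constant $\bar a<\sqrt{7/3}$, and $\xi$ is a continuous 1-form which tends to zero at infinity.
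\end{defn}

This only restricts the behaviour at infinity. For instance, any positive $C^1$ function which equals $|x|^{-\bar a}$ near infinity, with $1<\bar a<\sqrt{7/3}$, is a profile. Given a profile, we fix $\sigma$ so small that
\begin{equation}\label{sigma}
0<2\sigma<\min\{s,1\},\qquad \Theta_\sigma\bar a^2<1,\qquad\text{where }\ \Theta_\sigma\doteq\frac37\,\frac{(1+\sigma)^2}{(1-\sigma)^4}.
\end{equation}

\begin{theorem}[Limit equation criterion]\label{thmLimit}
Let $\tau_0$ be a profile. Suppose that, for every $\alpha\in(0,1]$, the only solution $Y\in W^{2,p}_\sigma$ of
\begin{equation}\label{limit}
\CK Y=\alpha\sqrt\kappa\,|\Lc Y|\,\frac{d\tau_0}{\tau_0},\qquad \Lc Y(\nu,\cdot)=0\ \text{ on }\partial M
\end{equation}
is $Y=0$. Fix any free data and any constants $A_i>0$.
\begin{itemize}
\item[(i)] If $\bar\tau,\epsilon_1,\omega_1,\tilde q,h$ vanish, then for every $t>0$ the problem \eqref{sys}--\eqref{bc} with $\tau=t\tau_0$ has a solution of class $s$ with asymptotic values $A_i$.
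\item[(ii)] If $\inf_M\rho^{1+\delta'}\tau_0>0$ for some $\delta'<\delta$, then the same holds for arbitrary free data, with $\tau=\bar\tau+t\tau_0$, for all sufficiently large $t$.
\item[(iii)] In both cases, solvability persists under small perturbations of $\tau$ in $W^{1,p}_{1+s}$. In particular, for each such $t$, one can cut off $\tau_0$ outside a large compact set. The solution is then of class $\delta$.
\end{itemize}
\end{theorem}

The criterion can be verified on every AE manifold, which gives our main existence result.

\begin{theorem}[Large data]\label{thmLarge}
Let $(M,\gamma)$ be as above, in any Yamabe class, and let $1<\bar a<\min\{1+\delta,\sqrt{7/3}\}$ and $0<s<\bar a-1$. There is a $\Lambda_0$, independent of the free data, such that for $\Lambda\geq\Lambda_0$ the function
\[
\tau_0=\big(1+\rho^2/\Lambda^2\big)^{-\bar a/2}
\]
satisfies all the hypotheses of Theorem \ref{thmLimit}. Hence, for free data of any size and any asymptotic values, \eqref{sys}--\eqref{bc} is solvable with $\tau=\bar\tau+t\tau_0$ for all large $t$. In case (i), it is solvable for all $t>0$.
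\end{theorem}

In view of (iii), any free data become solvable after a compactly supported change of the mean curvature alone. These solutions have $\theta_-<0$. They have $\theta_+<0$ where $h>0$, and $\theta_+=0$ where $h=0$. Also, since $\sqrt{7/3}>3/2$, in dimension three there are profiles with the decay required in the definition of the ADM mass, even without a cut-off.

The next theorem is what prevents a loss of compactness at infinity. Let $\Gamma$ be the fundamental solution of $\Delta_{e,conf}$ on $\mathbb R^n$, which is homogeneous of degree $2-n$.

\begin{theorem}\label{thmHardy}
Let $n\geq3$ and $0<\sigma<\frac12$. Let $\psi\geq0$ belong to $L^2(\mathbb R^n,|x|^{2+2\sigma-n}dx)$ and set $W\doteq\Gamma*(\psi\,x/|x|^2)$. Then
\[
\kappa\int_{\mathbb R^n}|\Lc W|^2|x|^{2+2\sigma-n}dx\leq\Theta_\sigma\int_{\mathbb R^n}\psi^2|x|^{2+2\sigma-n}dx .
\]
\end{theorem}

The size of the constant matters. An AE mean curvature forces $\bar a>1$, so a constant larger than one would be useless in \eqref{sigma}.

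Finally, if the mean curvature is left untouched, a short scaling argument in the manner of Gicquaud and Ng\^o \cite{GN} gives the far from CMC theorem of \cite{AL} with no smallness of the dust, its charge or $h$.

\begin{theorem}\label{thmFree}
Let $\gamma$ be Yamabe positive, and let $\tau=\bar\tau,\epsilon_1,\omega_1,\tilde q,h$ be arbitrary as in \eqref{data}. If $U,F,\vartheta,E_\nu$ are sufficiently small, then \eqref{sys}--\eqref{bc} has a solution of class $\delta$, for some asymptotic values, with $v=\phi|_{\partial M}$. In particular $\theta_+=0$.
\end{theorem}

Let us also say what is not claimed. We do not treat an arbitrary $\tau$ together with a large $U$, and the profiles of Theorem \ref{thmLarge} vary slowly on the compact core of $M$. We do not address uniqueness, or the optimality of $\sqrt{7/3}$.

\section{Analysis of the PDE system}

We first collect the known facts to be used. For (a), (b) and (e), see \cite{M05} and \cite[Propositions 1--6]{AL}. For (c), see \cite[Section 3]{M05}, and for (d), see \cite[Theorem A.4]{HM}.

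\begin{prop}\label{linear}
Let $0<b'<b<n-2$.
\begin{itemize}
\item[(a)] The embeddings $W^{1,p}_{1+b}\subset L^\infty_{1+b}$ and $W^{2,p}_b\subset C^1_b$ are continuous, and $W^{2,p}_b\subset C^1_{b'}$ is compact. Also, $L^q_{k+b}\subset L^{q'}_{k+b'}$ if $q\geq q'$.
\item[(b)] The maps $u\mapsto(\Delta_\gamma u,\nu(u))$ and $X\mapsto(\CK X,\Lc X(\nu,\cdot))$ are isomorphisms from $W^{2,p}_b$ to $L^p_{2+b}\times W^{1-\frac1p,p}(\partial M)$.
\item[(c)] If $u\in W^{2,p}_{loc}$, $\Delta_\gamma u\geq0$, $\nu(u)\leq0$ and $\limsup_\infty u\leq0$, then $u\leq0$.
\item[(d)] Consider $\Delta_\gamma\phi=\sum_Ia_I\phi^I$, $\nu(\phi)=\sum_Jb_J\phi^J$, with finitely many coefficients $a_I\in L^p_{2+b}$ and $b_J\in W^{1-\frac1p,p}$. Let $0<\phi_-\leq\phi_+$ be a sub and a supersolution which differ from constants $A^\pm>0$ by elements of $W^{2,p}_b$. If $A^-\leq A_i\leq A^+$, there is a solution $\phi\in\omega+W^{2,p}_b$ with $\phi_-\leq\phi\leq\phi_+$.
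\item[(e)] If $\gamma$ is Yamabe positive, there is a positive $\phi_0\in1+W^{2,p}_\delta$ such that $\phi_0^{N-2}\gamma$ is scalar-flat with minimal boundary.
\end{itemize}
\end{prop}

\subsection{A weighted estimate for the conformal Killing Laplacian}

We separate variables with the Mellin transform and spherical harmonics, as is done for Hardy inequalities for vector fields in \cite{CM}. The last step borrows the linear programming idea from the theory of spherical codes \cite{DGS}.

\begin{proof}[Proof of Theorem \ref{thmHardy}]
Write $r=|x|$, and let $\|\cdot\|$ be the norm of $L^2(r^{2+2\sigma-n}dx)$. We have $|\nabla\Gamma|\leq Cr^{1-n}$, and $\int|x-y|^{1-n}|y|^{-2-\sigma}dy<\infty$ for $|x|=1$. Schur's test for homogeneous kernels therefore gives, for every vector field $V$,
\begin{equation}\label{schur}
\|\nabla(\Gamma*V)\|\leq C\|rV\| .
\end{equation}

\emph{Step 1: homogeneous solutions.} Let $\mathcal Y$ be a real spherical harmonic of degree $\ell$ and unit $L^2$ norm. Put
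\begin{gather*}
k=\ell+n-2,\qquad m=\ell+k,\qquad\lambda=\ell k,\qquad\lambda'=\lambda-n+1=(\ell-1)(k+1),\\
c=\tfrac{n-2}{n},\qquad c'=\tfrac{n-2}{n-1}.
\end{gather*}
Let $g_S$, $\nabla_S$ and $\mathring\nabla_S^2$ be the metric, gradient and trace-free Hessian of the unit sphere. We extend tensors on the sphere so that their Cartesian components are constant along rays. For $y\in\mathbb C^3$, define
\[
[y]\doteq y_1\mathcal Y\Big(\partial_r\otimes\partial_r-\frac{g_S}{n-1}\Big)+y_2(\partial_r\otimes\nabla_S\mathcal Y+\nabla_S\mathcal Y\otimes\partial_r)+y_3\mathring\nabla_S^2\mathcal Y .
\]
From $\Delta_S\mathcal Y=-\lambda\mathcal Y$ and $\mathrm{div}_S\mathring\nabla_S^2\mathcal Y=-c'\lambda'\nabla_S\mathcal Y$, we get
\begin{gather}
\int_{\mathbb S^{n-1}}|[y]|^2=\kappa^{-1}|y_1|^2+2\lambda|y_2|^2+c'\lambda\lambda'|y_3|^2,\label{form}\\
r^{1-z}\mathrm{div}(r^z[y])=\big((z+n)y_1-\lambda y_2\big)\mathcal Y\partial_r+\Big((z+n)y_2-\frac{y_1}{n-1}-c'\lambda'y_3\Big)\nabla_S\mathcal Y.\label{div}
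\end{gather}
Tensors of this form built from orthogonal harmonics are orthogonal on each sphere.

For $W_z=r^{z+1}(\mathsf a\mathcal Y\partial_r+\mathsf b\nabla_S\mathcal Y)$, one has $\Lc W_z=r^z[y]$ with
\[
y=\big(2\kappa z\mathsf a+\tfrac2n\lambda\mathsf b,\ \mathsf a+z\mathsf b,\ 2\mathsf b\big).
\]
Let $\Pi\doteq-2\kappa(z-\ell)(z-\ell+2)(z+k)(z+k+2)$, which has no zeros with $-2<\mathrm{Re}\,z<-1$. In this strip, choose
\[
\mathsf a=\frac{2\kappa\lambda-z(z+n)-2(n-2)}{\Pi},\qquad\mathsf b=\frac{n+cz}{\Pi}.
\]
Then the tangential coefficient in \eqref{div} is $0$ and the radial one is $1$. That is, $\Delta_{e,conf}W_z=r^{z-1}\mathcal Y\partial_r$.

The vectors
\[
t_1=(\ell(\ell-1),\ell-1,1),\qquad t_2=(-c\lambda,-\tfrac{n-2}2,1),\qquad t_3=(k(k+1),-k-1,1)
\]
are orthogonal for the form \eqref{form}. Their squared norms are $\ell(\ell-1)m(m-2)$, $\frac c2\lambda(m^2-4)$ and $k(k+1)m(m+2)$. Using the tangential equation in the second line, we find
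\begin{align*}
\langle y,t_1\rangle&=2\ell(\ell-1)(z+k)(\mathsf a+k\mathsf b)=\frac{\ell(\ell-1)}{\kappa}\,\frac{z-\ell-ck}{(z-\ell)(z-\ell+2)},\\
\langle y,t_2\rangle&=\lambda\big((z+2)y_2-y_1\big)=-\frac{c\lambda}{\kappa}\,\frac{z-1}{(z-\ell)(z+k)},\\
\langle y,t_3\rangle&=2k(k+1)(z-\ell)(\mathsf a-\ell\mathsf b)=\frac{k(k+1)}{\kappa}\,\frac{z+k+c\ell}{(z+k)(z+k+2)}.
\end{align*}
Therefore $\kappa\int_{\mathbb S^{n-1}}|[y]|^2=I_1+I_2+I_3$, where
\begin{gather*}
I_1=\frac{\ell(\ell-1)}{\kappa m(m-2)}\Big|\frac{z-\ell-ck}{(z-\ell)(z-\ell+2)}\Big|^2,\qquad
I_2=\frac{2c'\lambda}{m^2-4}\Big|\frac{z-1}{(z-\ell)(z+k)}\Big|^2,\\
I_3=\frac{k(k+1)}{\kappa m(m+2)}\Big|\frac{z+k+c\ell}{(z+k)(z+k+2)}\Big|^2 .
\end{gather*}
For $\ell=1$ the form \eqref{form} has rank two, and $I_1$ is absent. For $\ell=0$ it has rank one, and only $I_3=|z+n|^{-2}$ remains.

\emph{Step 2: bounds.} Let $C_\ell$ be the supremum of $I_1+I_2+I_3$ on the line $\mathrm{Re}\,z=-1$. Clearly $C_0\leq\frac14$. On this line $I_1$ and $I_3$ are largest at $z=-1$. So is $I_2$ when $\ell=1$ or $k=3$, because $|z-1|$ then cancels a factor of the denominator. Hence
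\[
C_1=\frac{2}{(n+2)(n-2)^2}+\frac{(n+1)^2}{(n+2)n^3},
\]
which is $\frac{14}{27}$ for $n=3$ and less than $\frac14$ for $n\geq4$. Likewise, $C_2=\frac{16}{45}+\frac2{63}+\frac2{35}=\frac49$ for $n=3$.

For $\ell\geq2$ we have $\ell+1+ck\leq m-1$ and $k-1+c\ell\leq2\kappa(k-1)$. Moreover, $m^2-4=4\lambda+n(n-4)\geq4c'\lambda$, and $|z-1|\leq|z+k|$ on the line. Thus
\[
I_1\leq\frac{\ell}{\kappa(\ell-1)(\ell+1)^2}\,\frac{(m-1)^2}{m(m-2)},\qquad I_2\leq\frac1{2(\ell+1)^2},\qquad I_3\leq\frac{4\kappa k}{m(m+2)(k+1)} .
\]
It follows that
\[
C_2\leq\tfrac{25}{81}+\tfrac1{18}+\tfrac1{20}<\tfrac37\quad(n\geq4),\qquad C_\ell\leq\tfrac{81}{560}+\tfrac1{32}+\tfrac4{63}<\tfrac14\quad(\ell\geq3,\ n\geq3).
\]
All the zeros and poles occurring in the $I_i$ are real and lie at distance at least $1$ from $-1$. On the line $\mathrm{Re}\,z=-1-\sigma$ we therefore have $I_1+I_2+I_3\leq(1+\sigma)^2(1-\sigma)^{-4}C_\ell$.

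\emph{Step 3: superposition.} Let $\psi=\psi_0(r)\mathcal Y$ with $\psi_0\in C_c^\infty(0,\infty)$. Write $\psi_0(r)=\int_{\mathbb R}\hat\psi(\theta)r^zd\theta$, where $z=-1-\sigma+i\theta$ and $\hat\psi$ is a Schwartz function. The field $W=\int\hat\psi\,W_z\,d\theta$ solves $\Delta_{e,conf}W=\psi x/r^2$ away from the origin, and $|W|+r|\nabla W|\leq Cr^{-\sigma}$. As $\sigma<n-2$, the equation holds distributionally on $\mathbb R^n$. Liouville's theorem then gives $W=\Gamma*(\psi x/r^2)$.

Apply Plancherel's theorem in $\log r$, sum over the harmonics, and pass to the limit using \eqref{schur}. For every $\psi$ with $\|\psi\|<\infty$, this gives
\[
\kappa\|\Lc W\|^2\leq\frac{(1+\sigma)^2}{(1-\sigma)^4}\sum_\ell C_\ell\|\psi^{(\ell)}\|^2,
\]
where $\psi^{(\ell)}$ is the component of degree $\ell$. This proves the theorem for $n\geq4$.

\emph{Step 4: positivity.} Let $n=3$ and $x_0=-0.51$. By the Funk--Hecke formula, averaging over circles of angular radius $\arccos x_0$ acts on harmonics of degree $\ell$ as multiplication by $P_\ell(x_0)$, where $P_\ell$ is the Legendre polynomial. Averaging preserves positivity, so $\psi\geq0$ implies $\sum_\ell P_\ell(x_0)\|\psi^{(\ell)}\|^2\geq0$. It thus suffices to check that $C_\ell+\frac5{28}P_\ell(x_0)\leq\frac37$ for all $\ell$. For $\ell=0$ and $\ell\geq3$, this follows from $C_\ell\leq\frac14$ and $P_\ell\leq1$. For $\ell=1,2$, since $P_2(x_0)<-0.1$, it follows from
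\[
\tfrac{14}{27}-0.51\cdot\tfrac5{28}<0.428<\tfrac37,\qquad\tfrac49-0.1\cdot\tfrac5{28}<0.427<\tfrac37.\qedhere
\]
\end{proof}

On $M$ the same inequality holds up to compact errors.

\begin{lemma}\label{essential}
Let $0<2\sigma<\min\{\delta,1\}$ and let $Y_j\rightharpoonup0$ in $W^{2,p}_\sigma$. Suppose that $\CK Y_j=-\psi_j\rho^{-1}d\rho+V_j$, where $\psi_j\geq0$ is bounded in $L^2_{1+\sigma}$ and $V_j\to0$ in $L^2_{2+\sigma}$. Then
\[
\kappa\|\Lc Y_j\|^2_{L^2_{1+\sigma}}\leq\Theta_\sigma\|\psi_j\|^2_{L^2_{1+\sigma}}+o(1).
\]
\end{lemma}

\begin{proof}
Fix a large $r_0$ and a cut-off $0\leq\chi\leq1$ which is $0$ for $\rho\leq r_0$ and $1$ for $\rho\geq2r_0$. We work in one end at a time, regarded as a subset of $\mathbb R^n$. The linear map $Y\mapsto Z\doteq\Delta_{e,conf}(\chi Y)-\chi\CK Y$ is bounded from $W^{2,p}_\sigma$ to $L^p_{2+\delta}$, and
\[
\chi Y_j=-\Gamma*(\chi\psi_jx/|x|^2)+\Gamma*(\chi V_j)+\Gamma*Z_j .
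\]
Theorem \ref{thmHardy} applies to the first term. By \eqref{schur}, the gradient of the second tends to zero in $L^2_{1+\sigma}$. By Proposition \ref{linear}(b) on $\mathbb R^n$, the third tends weakly to zero in $W^{2,p}_\delta$. It therefore tends to zero in $C^1_b$ for $\sigma<b<\delta$, and its gradient tends to zero in $L^2_{1+\sigma}$.

Next, $Y_j\to0$ in $C^1_{\sigma/2}$. Hence the region $\{\rho\leq2r_0\}$ contributes $o(1)$. So does the difference between the operators $\Lc$ of $\gamma$ and of $e$, which is bounded by $C\rho^{-1-\sigma/2-\delta}\|Y_j\|_{C^1_{\sigma/2}}$. Finally, on $\{\rho\geq r_0\}$ the pointwise norms and volume forms of $\gamma$ and $e$ agree up to a factor $1+O(r_0^{-\delta})$. Sum over the ends, let $j\to\infty$, and then let $r_0\to\infty$.
\end{proof}

\subsection{Fixed point system}

We shall use the Leray--Schauder degree, following Nguyen's approach \cite{N16} to the limit equation on closed manifolds. We begin with the scalar equation.

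\begin{lemma}\label{lich}
Fix the constants $A_i>0$ and a positive continuous $B\in L^p_{2+s}$. Let $P,c_1,c_2,c_3\in L^p_{2+s}$ and $b_0,b_1,b_2\in W^{1-\frac1p,p}(\partial M)$, with $c_1,c_2,c_3,b_1,b_2\geq0$. Then
\begin{align*}
-(N+2)\Delta_\gamma\phi+P\phi+B\phi^{N-1}&=c_1\phi^{-N-1}+c_2\phi^{-3}+c_3\phi^{3-N},\\
\nu(\phi)+b_0\phi+b_1\phi^{N/2}&=b_2\phi^{-N/2}\quad\text{on }\partial M
\end{align*}
has a unique positive solution $\phi\in\omega+W^{2,p}_s$. The map from the coefficients to $\phi$ is continuous and compact with values in the space $C_b(M)$ of bounded continuous functions.
\end{lemma}

\begin{proof}
Let $c=c_1+c_2+c_3$, and let $y_\pm\in W^{2,p}_s$ solve
\begin{align*}
(N+2)\Delta_\gamma y_-&=P+B,&\nu(y_-)&=-b_0-b_1,\\
(N+2)\Delta_\gamma y_+&=P-c-\rho^{-2-3s/2},&\nu(y_+)&=b_2-b_0 .
\end{align*}
Set $\phi_\pm=Q^{\pm1}\exp y_\pm$, with $Q$ so large that $\phi_-\leq1\leq\phi_+$ and $Q^{-1}<A_i<Q$. Then $\phi_-$ is a subsolution, and $\phi_+$ satisfies the boundary inequality of a supersolution. Moreover,
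\[
-(N+2)\Delta_\gamma\phi_++P\phi_+=\big(c+\rho^{-2-3s/2}-(N+2)|\nabla y_+|^2\big)\phi_+ .
\]
As $|\nabla y_+|^2\leq C\rho^{-2-2s}$, the right side is at least $c\phi_+$ outside a compact set. On that set, $B\phi_+^{N-2}\geq(N+2)|\nabla y_+|^2$ once $Q$ is large. Thus $\phi_+$ is a supersolution, and Proposition \ref{linear}(d) gives a solution.

Suppose that $\phi_1,\phi_2$ are solutions and put $y=\phi_1/\phi_2$, which tends to $1$ at infinity. After division by $\phi$, the non-linearities are monotone. Hence, on $\{y>1\}$, we have $\mathrm{div}_\gamma(\phi_2^2\nabla y)>0$ and $\nu(y)\leq0$. Testing with the compactly supported functions $(y-1-\eta)_+$, $\eta>0$, gives $y\leq1$. Uniqueness follows by symmetry.

For coefficients in a bounded set, the barriers are uniformly bounded above and away from zero. Proposition \ref{linear}(b) then gives $\|\phi-\omega\|_{W^{2,p}_s}\leq C(1+\|\phi\|_{W^{1,p}(\Omega)})$, where $\Omega$ is a compact neighbourhood of $\partial M$. By interpolation, $\phi-\omega$ is bounded in $W^{2,p}_s$. Compactness follows from Proposition \ref{linear}(a), and continuity follows from compactness and uniqueness.
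\end{proof}

From now on, $\tau_0$ satisfies the hypothesis of Theorem \ref{thmLimit}, and we are in case (i) or (ii). Let $D$ be $1$ plus the sum of the norms of the free data in the spaces \eqref{data}. We first solve the problem when
\begin{equation}\label{regime}
\tau=\bar\tau+T\tau_0,\qquad\max_iA_i\leq\beta,\qquad D^{n-1}\leq\beta T,
\end{equation}
for a small $\beta$ which does not depend on the free data. A scaling will reduce Theorem \ref{thmLimit} to this situation. In both cases $|\bar\tau|\leq CD\tau_0$ and $|\epsilon_1|\leq CD\tau_0^2$. In particular $\tau\geq\frac12T\tau_0$ for small $\beta$. We set
\[
B\doteq\kappa T^2\tau_0^2,\qquad v\doteq\big(\min\nolimits_{\partial M}\tau_0\big)^{-1/N}.
\]

Let $\alpha\in[0,1]$ and $\varphi\in C_b(M)$. With $|\varphi|$ in place of $\phi$, solve the linear problems in \eqref{sys}--\eqref{bc}, first for $f\in W^{2,p}_\delta$ and then for $X\in W^{2,p}_s$. Let $\Phi(\alpha,\varphi)\doteq\phi$ be the solution, given by Lemma \ref{lich}, of
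\begin{equation}\label{homotopy}
\begin{aligned}
&-(N+2)\Delta_\gamma\phi+\alpha^2\big(R_\gamma+(\kappa\tau^2-2\epsilon_1-B)|\varphi|^{N-2}\big)\phi+B\phi^{N-1}\\
&\hspace{3cm}=\alpha^2\big(|\Lc X+U|^2\phi^{-N-1}+|E|^2\phi^{-3}+\tfrac12|F|^2\phi^{3-N}\big),\\
&\tfrac{N+2}2\nu(\phi)+\alpha^2H\phi+(\kappa\tau+2h)\phi^{N/2}=\alpha^2hv^N\phi^{-N/2}\quad\text{on }\partial M .
\end{aligned}
\end{equation}
The map $\Phi:[0,1]\times C_b(M)\to C_b(M)$ is continuous and compact. Define
\[
\mathcal N(\varphi)\doteq\max\Big\{\big\|\tau_0|\varphi|^N\big\|_{L^2_{1+\sigma}},\ \big\|\tau_0|\varphi|^N\big\|_{L^\infty_{1+\sigma}},\ T^{-2}\sup_M|\varphi|^{N+2}\Big\}.
\]
Since $\sigma<s$, this is continuous on $C_b(M)$, and $\mathcal O\doteq\{\mathcal N<1\}$ is open and bounded. A fixed point of $\Phi(1,\cdot)$ in $\mathcal O$ satisfies $\phi<v$ on $\partial M$, so it solves \eqref{sys}--\eqref{bc}.

\subsection{A priori estimates}

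\begin{prop}\label{apriori}
There is a $\beta>0$ such that, whenever \eqref{regime} holds, no map $\Phi(\alpha,\cdot)$, $\alpha\in[0,1]$, has a fixed point with $\mathcal N(\phi)=1$.
\end{prop}

The proof occupies this subsection. Suppose that there are $\beta_j\to0$, data satisfying \eqref{regime} with $\beta=\beta_j$, parameters $\alpha_j\to\alpha$, and fixed points $\phi_j$ with $\mathcal N(\phi_j)=1$. We omit the index on the data and on $E$, $D$ and $T$, and note that $T\to\infty$. Constants will not depend on $j$. Put
\[
w_j\doteq\tau_0\phi_j^N,\qquad u_j\doteq\phi_j^{N+2},\qquad Y_j\doteq X_j/T .
\]
Then $u_j\leq T^2$, and $\|w_j\|_{L^q_{1+\sigma}}\leq1$ for $2\leq q\leq\infty$. In particular, $\phi_j$ is locally uniformly bounded. We will show that each of the three entries of $\mathcal N(\phi_j)$ tends to zero along a subsequence.

\subsubsection*{Electromagnetic and momentum constraints}

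In case (ii), let $\sigma'\doteq\sigma+\delta-\delta'$. Since $\delta'\geq s$, we have $\sigma<\sigma'<\delta$, and $\phi_j^N\leq C\rho^{\delta-\sigma'}$. Using also $\phi_j^{3N/2-1}\leq1+\phi_j^{2N}$, we see that $\tilde q\phi_j^N$, $\phi_j^Nd\bar\tau$ and $\omega_1\phi_j^{3N/2-1}$ have norm at most $CD$ in $L^p_{2+\sigma'}$. In case (i) these terms vanish, and we take $\sigma'=\delta$. By Proposition \ref{linear}, $|E|\leq CD\rho^{-1-\sigma'}$. Hence
\begin{equation}\label{Yeq}
\CK Y_j=\kappa w_j\,d\log\tau_0+V_j,\qquad\|V_j\|_{L^p_{2+\sigma'}}+\|\Lc Y_j(\nu,\cdot)\|_{W^{1-\frac1p,p}}\leq\frac{CD^2}{T}\to0 .
\end{equation}
In particular, $V_j\to0$ in $L^2_{2+\sigma}$ and in $L^p_{2+\sigma}$. Thus $Y_j$ is bounded in $W^{2,p}_\sigma$. After passing to a subsequence, $Y_j$ converges to some $Y$ weakly in that space and strongly in $C^1_{loc}$.

At a fixed point, the interior equation in \eqref{homotopy} reads
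\begin{equation}\label{scalar}
T^{-2}\big((N+2)\Delta_\gamma\phi_j-\alpha_j^2R_\gamma\phi_j\big)=B_j\phi_j^{N-1}-S_j\phi_j^{-N-1},
\end{equation}
where
\begin{align*}
B_j&\doteq T^{-2}\big((1-\alpha_j^2)B+\alpha_j^2(\kappa\tau^2-2\epsilon_1)\big),\\
S_j&\doteq\alpha_j^2T^{-2}\Big(|\Lc X_j+U|^2+|E|^2u_j^{\frac1{n-1}}+\tfrac12|F|^2u_j^{\frac{n-2}{n-1}}\Big).
\end{align*}
Since $u_j\leq T^2$, the electromagnetic part of $S_j$ is at most $C(D^{n-1}/T)^{\frac2{n-1}}\rho^{-2-2\sigma'}$. Therefore, uniformly on $M$,
\begin{equation}\label{coeff}
B_j=(1+o(1))\kappa\tau_0^2,\qquad\Big|\sqrt{S_j}-\alpha_j|\Lc Y_j|\Big|\leq o(1)\rho^{-1-\sigma'} .
\end{equation}

\subsubsection*{The limit equation}

Define the continuous function $\phi_\infty\geq0$ by $\sqrt\kappa\,\tau_0\phi_\infty^N=\alpha|\Lc Y|$. Let $\Omega$ be a small ball in the interior of $M$, let $\eta\in C_c^\infty(\Omega)$, and let $l>\sup_\Omega\phi_\infty$ be a constant. By \eqref{coeff}, for large $j$ the right side of \eqref{scalar} exceeds a fixed $c_0>0$ on $\Omega\cap\{\phi_j>l\}$. Testing with $\eta^2(\phi_j-l)_+$ gives
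\[
c_0\int\eta^2(\phi_j-l)_+\leq CT^{-2}\int\big(|\nabla\eta|^2+|R_\gamma|\eta^2\big)\phi_j^2\to0 .
\]
If $0<l<\inf_\Omega\phi_\infty$, testing with $-\eta^2(l-\phi_j)_+$ gives $\int\eta^2(l-\phi_j)_+\to0$ in the same way. Since the balls can be taken arbitrarily small, $\phi_j\to\phi_\infty$ locally in measure.

By local boundedness, $\sqrt\kappa\,w_j\to\alpha|\Lc Y|$ in $L^q_{loc}(M)$ for all $q<\infty$. Passing to the limit in \eqref{Yeq}, we find that $Y$ solves \eqref{limit}. Hence $Y=0$, by hypothesis if $\alpha>0$ and by Proposition \ref{linear}(b) if $\alpha=0$. We conclude that
\begin{equation}\label{local}
Y_j\rightharpoonup0\ \text{ in }W^{2,p}_\sigma,\qquad w_j\to0\ \text{ in }L^2_{loc}(M).
\end{equation}

\subsubsection*{Absence of concentration at infinity}

As in \cite{DGH}, we multiply \eqref{scalar} by $\phi_j^{N+1}$. Since $\Delta_\gamma u_j\geq(N+2)\phi_j^{N+1}\Delta_\gamma\phi_j$, we get
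\begin{equation}\label{uineq}
T^{-2}\big(-\Delta_\gamma u_j+\alpha_j^2R_\gamma u_j\big)+(1+o(1))\kappa w_j^2\leq S_j .
\end{equation}
Since $\tau\geq\frac12T\tau_0$, the boundary condition gives
\begin{equation}\label{ubdry}
\nu(u_j)+2\alpha_j^2Hu_j\leq\phi_j^{N/2+1}\big(CD-\kappa Tw_j\big)\quad\text{on }\partial M .
\end{equation}

Let $\zeta=\chi\rho^{2+2\sigma-n}$, where $0\leq\chi\leq1$ vanishes near $\partial M$ and equals $1$ outside a compact set. As $0<2\sigma<n-2$, we have $\Delta_\gamma\zeta\leq0$ near infinity. Put $l_j=(2\beta_j)^{N+2}$. Then $(u_j-l_j)_+$ has compact support, and Kato's inequality gives
\[
\int_{\{u_j>l_j\}}\zeta\Delta_\gamma u_j\leq\int(u_j-l_j)_+\Delta_\gamma\zeta\leq C .
\]
Next, $|R_\gamma|\zeta$ is integrable because $2\sigma<\delta$, while $T^{-2}u_j$ is bounded by $1$ and tends to zero pointwise. Thus $T^{-2}\int|R_\gamma|u_j\zeta\to0$.

We now integrate \eqref{uineq} against $\zeta$ over $\{u_j>l_j\}$. The rest of $M$ contributes $o(1)$ to $\|w_j\|_{L^2_{1+\sigma}}$. Indeed, $w_j\leq(2\beta_j)^N\tau_0$ on $\{u_j\leq l_j\}$, and \eqref{local} applies on $\{\chi\neq1\}$. Therefore
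\[
\kappa\|w_j\|^2_{L^2_{1+\sigma}}\leq\big\|\sqrt{S_j}\big\|^2_{L^2_{1+\sigma}}+o(1).
\]
On the other hand, by Definition \ref{profile}, equation \eqref{Yeq} reads
\[
\CK Y_j=-\kappa aw_j\,\rho^{-1}d\rho+\big(\kappa w_j\rho^{-1}\xi+V_j\big).
\]
The bracket tends to zero in $L^2_{2+\sigma}$, by \eqref{local} and because $\xi\to0$ at infinity. Lemma \ref{essential} applies with $\psi_j=\kappa aw_j\geq0$. Together with \eqref{coeff}, it gives
\[
\kappa\|w_j\|^2_{L^2_{1+\sigma}}\leq\|\Lc Y_j\|^2_{L^2_{1+\sigma}}+o(1)\leq\Theta_\sigma\bar a^2\,\kappa\|w_j\|^2_{L^2_{1+\sigma}}+o(1).
\]
By \eqref{sigma}, $\|w_j\|_{L^2_{1+\sigma}}\to0$. This is the first entry of $\mathcal N(\phi_j)$.

By interpolation, $w_j\to0$ in $L^p_{1+\sigma}$. Then \eqref{Yeq} gives $Y_j\to0$ strongly in $W^{2,p}_\sigma$, and so
\begin{equation}\label{Ssmall}
S_j\to0\quad\text{in }L^p_{2+2\sigma}\text{ and in }L^\infty_{2+2\sigma}.
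\end{equation}

\subsubsection*{Barriers for the Lichnerowicz equation}

By \eqref{ubdry}, $\nu(u_j)\leq C'D$ for some constant $C'$. Let $y_j\in W^{2,p}_{2\sigma}$ solve
\[
-\Delta_\gamma y_j=S_j+T^{-2}|R_\gamma|u_j,\qquad\nu(y_j)=C'DT^{-2}.
\]
By \eqref{Ssmall} and dominated convergence, $y_j\to0$ in $W^{2,p}_{2\sigma}$. In view of \eqref{uineq}, Proposition \ref{linear}(c) applies to $T^{-2}(u_j-\beta_j^{N+2})-y_j$, and gives
\begin{equation}\label{ubound}
u_j\leq\beta_j^{N+2}+o(1)\,T^2\rho^{-2\sigma}.
\end{equation}
Hence the third entry of $\mathcal N(\phi_j)$ tends to zero.

It remains to treat the second entry. Since $\rho|d\log\tau_0|$ is bounded, $\log\tau_0$ has uniformly bounded oscillation on the dyadic annuli of each end. A dyadic partition of unity thus gives a smooth $\Psi>0$, constant near $\partial M$, such that
\[
C^{-1}\leq\Psi\,(\rho^{1+\sigma}\tau_0)^{\frac{N+2}N}\leq C,\qquad\rho|\nabla\log\Psi|+\rho^2|\Delta_\gamma\log\Psi|\leq C .
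\]
Because $\sigma<s$, $\Psi$ tends to infinity at infinity. Let $y_0\in W^{2,p}_\delta$ solve $\Delta_\gamma y_0=R_\gamma$, $\nu(y_0)=-2H$. Fix $\eta>0$ and set $\bar u_j\doteq\eta\Psi\exp(\alpha_j^2y_0)$. Then
\[
\Delta_\gamma\bar u_j\leq(\alpha_j^2R_\gamma+C\rho^{-2})\bar u_j,\qquad\nu(\bar u_j)+2\alpha_j^2H\bar u_j=0 .
\]

The open set $\Omega_j\doteq\{u_j>\bar u_j\}$ is relatively compact. On it we have $u_j\geq c_\eta$ and $\rho^{1+\sigma}w_j\geq c_\eta$, with $c_\eta>0$ independent of $j$. The first of these bounds and \eqref{ubound} give $u_j\leq o(1)T^2\rho^{-2\sigma}$ on $\Omega_j$. By \eqref{uineq} and \eqref{Ssmall}, on $\Omega_j$ and for large $j$,
\begin{align*}
-\mathrm{div}_\gamma\Big(\bar u_j^2\,\nabla\frac{u_j}{\bar u_j}\Big)&\leq T^2\bar u_j\Big(S_j-\frac\kappa2w_j^2+CT^{-2}\rho^{-2}u_j\Big)\\
&\leq T^2\bar u_j\rho^{-2-2\sigma}\Big(o(1)-\frac\kappa2c_\eta^2\Big)<0 .
\end{align*}
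Since $D/T\to0$, \eqref{ubdry} also gives $\nu(u_j/\bar u_j)\leq0$ on $\Omega_j\cap\partial M$. Testing with $(u_j/\bar u_j-1)_+$ shows that $\Omega_j$ is empty for large $j$. Hence $\limsup_j\|w_j\|_{L^\infty_{1+\sigma}}\leq C\eta^{N/(N+2)}$ for every $\eta>0$.

We have shown that $\mathcal N(\phi_j)\to0$, which is a contradiction. This proves Proposition \ref{apriori}.\qed

\subsection{Existence of solutions}

We shall use the scaling of the constraints which appears, in vacuum, in \cite{GN,N16}. For $L>0$, substitution shows that \eqref{sys}--\eqref{bc} is invariant under
\begin{equation}\label{scaling}
\begin{gathered}
(\phi,v,A_i)\mapsto L^{\frac{n-2}2}(\phi,v,A_i),\qquad(X,U)\mapsto L^{n-1}(X,U),\qquad F\mapsto LF,\\
(f,\vartheta,E_\nu)\mapsto L^{n-2}(f,\vartheta,E_\nu),\qquad(\tau,h)\mapsto L^{-1}(\tau,h),\\
(\epsilon_1,\omega_1,\tilde q)\mapsto L^{-2}(\epsilon_1,\omega_1,\tilde q).
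\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmLimit}]
Assume first that \eqref{regime} holds. The map $\Phi(0,\cdot)$ is constant, and its value $\phi$ satisfies $\Delta_\gamma\phi\geq0$ and $\nu(\phi)\leq0$. Hence $\phi\leq\beta$ and $\mathcal N(\phi)\leq C\beta^N$. Fix $\beta$ so small that $C\beta^N<1$ and Proposition \ref{apriori} applies. By homotopy invariance, $\deg(\mathrm{Id}-\Phi(1,\cdot),\mathcal O,0)=1$, so there is a solution.

Now keep $B$, $v$ and $\mathcal O$ fixed, and vary $\tau$ in $W^{1,p}_{1+s}$. The inequality $\tau>0$ on $\partial M$ persists, and by Lemma \ref{lich} the map $\Phi$ is continuous and compact jointly in $(\alpha,\varphi,\tau)$. If there were fixed points on $\partial\mathcal O$ for a sequence of mean curvatures converging to $\tau$, a subsequence would converge to a fixed point excluded by Proposition \ref{apriori}. So the degree is still $1$ for all nearby mean curvatures.

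Next we reduce to \eqref{regime}. The scaling \eqref{scaling} turns $t$ into $T=t/L$. In case (i), let $L\to0$ with $t$ fixed. Then the scaled $A_i$ tend to zero, $D$ stays bounded and $T\to\infty$, so \eqref{regime} holds for small $L$. In case (ii), first fix $L$ so that the scaled $A_i$ are at most $\beta$. This fixes $D$, and \eqref{regime} holds for $t\geq LD^{n-1}/\beta$. Undoing the scaling proves (i), (ii) and the first claim in (iii).

Finally, let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. Then $\chi(\rho/r_0)\tau_0\to\tau_0$ in $W^{1,p}_{1+s}$ as $r_0\to\infty$. For large $r_0$ there is thus a solution with $\tau=\bar\tau+t\chi(\rho/r_0)\tau_0\in W^{1,p}_{1+\delta}$. Since $\phi$ is bounded above and away from zero, Proposition \ref{linear}(b) shows successively that $f$, $X$ and $\phi-\omega$ lie in $W^{2,p}_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLarge}]
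The function $\tau_0$ is a profile with $\xi=0$ and $a=a_\Lambda\doteq\bar a\rho^2/(\Lambda^2+\rho^2)$. The lower bound in (ii) holds with $\delta'=\bar a-1$. Fix $\sigma$ as in \eqref{sigma}, which can be done independently of $\Lambda$.

Suppose that, for some sequence $\Lambda_j\to\infty$, problem \eqref{limit} has solutions $0\neq Y_j\in W^{2,p}_\sigma$ with parameters $\alpha_j$. Let $b=\sigma/2$. By Proposition \ref{linear}, $\Lc Y_j$ is a non-zero element of $L^2_{1+b}$, and we normalise it to have norm $1$ there. Since $a_\Lambda\leq\bar a$,
\[
\|Y_j\|_{W^{2,p}_b}\leq C\|\Lc Y_j\|_{L^p_{1+b}}\leq C\|\Lc Y_j\|_{L^\infty_{1+b}}^{1-2/p}\leq C\|Y_j\|_{W^{2,p}_b}^{1-2/p},
\]
so $Y_j$ is bounded in $W^{2,p}_b$. As $a_{\Lambda_j}\to0$ locally uniformly, any weak limit solves the homogeneous linear problem and hence vanishes. Lemma \ref{essential}, with weight $b$ and $\psi_j=\alpha_j\sqrt\kappa\,a_{\Lambda_j}|\Lc Y_j|$, now gives $1\leq\Theta_b\bar a^2\leq\Theta_\sigma\bar a^2<1$. This is a contradiction.
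\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFree}]
Put $v=\phi$ in \eqref{bc}, and let $\phi_0$ be as in Proposition \ref{linear}(e). Near the origin, the equations and boundary conditions define a $C^1$ map of $(\phi-\phi_0,f,X)\in W^{2,p}_\delta$ and of the free data, with values in $L^p_{2+\delta}\times W^{1-\frac1p,p}(\partial M)$. This map vanishes at the origin, where its derivative in the unknowns is diagonal.

The blocks for $f$ and $X$ are the isomorphisms of Proposition \ref{linear}(b). The block for $\phi$ is $\big(-(N+2)\Delta_\gamma+R_\gamma,\ \frac{N+2}2\nu+H\big)$. By conformal covariance it is equivalent to the Neumann Laplacian of $\phi_0^{N-2}\gamma$, so it is also an isomorphism. The implicit function theorem gives an $\eta>0$ such that there is a solution whenever all the free data have norm less than $\eta$.

Given $\tau,h,\epsilon_1,\omega_1,\tilde q$, choose $L$ so large that their images under \eqref{scaling} have norm less than $\eta$. If $U,F,\vartheta,E_\nu$ are small enough, the same holds for their images. Solving the scaled problem and undoing the scaling completes the proof.
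\end{proof}

\end{document}
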